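\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hole}{hole}
\DeclareMathOperator{\hull}{hull}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LP}{\mathrm{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Multi-arm incipient infinite clusters in 2D:\\ arbitrary color sequences and inversion invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical site percolation on the triangular lattice, conditioned to have $k$ disjoint arms with an arbitrary color sequence $\sigma$. We prove that the corresponding incipient infinite cluster (IIC) exists and that its interfaces have a conformally invariant scaling limit, in Jordan domains and in the plane. Yao obtained this limit for one arm and for two or four alternating arms. In general the limit is universal, except for the way the interfaces are linked at the marked point. For every alternating sequence of length at least six, this linking does depend on the microscopic form of the conditioning. We also show that the full-plane limit is always invariant under $z\mapsto1/\bar z$. For a reflection-symmetric conditioning, it is invariant under $z\mapsto 1/z$ exactly when $\sigma$ is a cyclic shift of its reversal. In particular, Yao's inversion conjecture holds.
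\end{abstract}

\section{Introduction}

Critical percolation in the plane has clusters of every finite size, but no infinite one. Kesten \cite{Kes} constructed the incipient infinite cluster (IIC) by conditioning the origin to be connected to distance $R$ and sending $R$ to infinity. Conditioning on several disjoint arms of prescribed colors gives the multi-arm IICs of Damron and Sapozhnikov \cite{DS}. These describe the surroundings of special points: two arms of opposite colors correspond to a point of an interface, two of the same color to a point of the backbone, and four alternating arms to a pivotal point.

For site percolation on the triangular lattice, Yao \cite[Theorems 1.2 and 1.3]{Yao} proved that the interfaces of the alternating $k$-arm IIC have a conformally invariant scaling limit when $k=1,2,4$. He conjectured that the full-plane CLE$_6$ and the three full-plane limits $\mu_1,\mu_2,\mu_4$ are invariant under $z\mapsto1/z$ \cite[Conjecture 1.4]{Yao}. In this paper we construct the scaling limit for every number of arms and every color sequence, and we determine its behavior under inversion. The closest related works are the following.

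\begin{itemize}
\item \emph{Discrete multi-arm measures.} The IIC is constructed in \cite{DS} for alternating sequences, with the remark that the proof adapts to some others, including the three-arm and monochromatic ones. The coupling used in \cite{Yao} is due to Garban, Pete and Schramm \cite{GPS}; see also Du, Gao, Li and Zhuang \cite{DGLZ}. Recently Gassmann, Manolescu and Mohanarangan \cite{GMM} proved a strong separation theorem for the endpoints of polychromatic arms.
\item \emph{Arm events in the continuum.} Camia and Newman \cite{CN06,CN08} proved that the interfaces converge to CLE$_6$. This limit determines the quad crossings of Schramm and Smirnov \cite{SS}; see \cite[Section 2.3]{GPS}. The convergence of the one-arm, alternating four-arm and polychromatic six-arm events is \cite[Lemma 2.9]{GPS}.
\item \emph{Inversion.} For $8/3<\kappa\le4$, inversion invariance of CLE$_\kappa$ is due to Kemppainen and Werner \cite{KW} in the plane, and to Sheffield, Watson and Wu \cite{SWW} in the punctured plane. Gwynne, Miller and Qian \cite{GMQ} proved it in the plane for $4<\kappa<8$. Their theorem is the unconditioned part of Yao's conjecture, and we use it as an input.
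\end{itemize}

Two difficulties appear beyond the cases of \cite{Yao}. Neighboring arms of the same color have no interface between them, so the arm event is not simply a count of crossing interfaces. Also, when many interfaces meet at a point, the loops remember how they are linked there, and this is decided at the scale of the lattice.

Section \ref{s11} fixes notation, and Section \ref{s12} states the results and outlines their proofs. Section \ref{s2} develops the discrete tools, in particular a separation lemma and a coupling that hold for all color sequences. Section \ref{s3} constructs the scaling limits. Section \ref{s4} treats inversion and the dependence on the microscopic conditioning.

\subsection{The model and notation}\label{s11}

Let $\mathbb T$ be the triangular lattice with sites $x+ye^{\pi i/3}$, $x,y\in\mathbb Z$. We identify the sites of $\eta\mathbb T$ with the hexagons of the dual lattice. Under $P$, they are colored blue ($B$) or yellow ($Y$) by independent fair coins. We write $\D_r(z)$ and $A(z;r,R)$ for round discs and annuli, and omit the center when it is $0$.

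A \emph{lattice disc} is a finite connected set of hexagons with connected complement. A \emph{lattice annulus} is a set $F=O\setminus I$, where $I\subset O$ are lattice discs and $I$ is not adjacent to $O^c$. We put $\hole F=I$ and $\hull F=O$. For a Jordan domain $D$, let $D^\eta$ be its inner lattice approximation as in \cite{CN08,Yao}. This is a lattice disc that covers any given compact subset of $D$ when $\eta$ is small. An \emph{annulus} is a domain $G=D_2\setminus\overline{D_1}$, where $D_1,D_2$ are Jordan domains with $\overline{D_1}\subset D_2$. We set $G^\eta=D_2^\eta\setminus D_1^\eta$, and drop the superscript when the context is discrete. A sub-annulus always separates the two boundary components.

An \emph{arm} of $F=O\setminus I$ is a monochromatic path in $F$ from a neighbor of $I$ to a neighbor of $O^c$. Fix $k\ge1$ and $\sigma\in\{B,Y\}^k$. Sequences that differ by a cyclic shift are regarded as equal, and $\sigma^*$ is the reversal of $\sigma$. Let $\A_\sigma(F)=\A_\sigma(I,O)$ be the event that $F$ has $k$ disjoint arms with colors $\sigma_1,\dots,\sigma_k$ in counterclockwise order, and put
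\[
P_{I,O}:=P[\,\cdot\mid\A_\sigma(I,O)].
\]
A \emph{seed} is a lattice disc $I\ni0$ of $\mathbb T$ whose complement contains $k$ disjoint infinite paths starting from neighbors of $I$. The hexagon $H_0$ at the origin is a seed if $k\le6$. So is every lattice disc of large diameter that contains $0$.

Let $2\ell$ be the number of color changes in the cyclic sequence $\sigma$. Let $\LP_\ell$ be the set of \emph{link patterns}, that is, of non-crossing pairings of $\{1,\dots,2\ell\}$. It has a single element if $\ell\le1$.

Interfaces are directed so that blue is on their right. Let $D$ be a Jordan domain or $\C$. We write $\Gamma(\omega)$ for the collection of interface loops of a configuration $\omega$ in $D^\eta$, with blue boundary condition if $D\ne\C$, and $\mu_D^\eta$ for its law under $P$. A bi-infinite interface counts as a loop through $\infty$. The image $f\Gamma$ under an orientation-reversing map $f$ is taken with all directions reversed, so that blue stays on the right. Convergence of laws refers to the topology of \cite{Yao}, which is recalled in Section \ref{s21}. Two collections \emph{agree on} an open set $V$ if their loops have the same arcs contained in $V$.

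\begin{theorem}[\cite{CN06,CN08,GMQ}]\label{t:known}
As $\eta\to0$, $\mu_D^\eta$ converges to a law $\mu_D$, the nested CLE$_6$ in $D$. A conformal map $f$ between Jordan domains carries $\mu_D$ to $\mu_{f(D)}$. The law $\mu_\C$ is invariant under $z\mapsto az$ for $a\neq0$. If the directions of the loops are forgotten, it is also invariant under $z\mapsto1/z$.
\end{theorem}

For CLE$_6$ and an annulus $G\subset D$, the event $\A_\sigma(G)$ says that every compact sub-annulus of $G$ is traversed by $k$ disjoint quads that are crossed in the colors of $\sigma$. The precise definition is in Section \ref{s31}. Constants $c,C>0$ may depend on $\sigma$ and may vary from one occurrence to the next.

\subsection{Main results}\label{s12}

\subsubsection{Scaling limit of the $\sigma$-arm IIC}

\begin{theorem}\label{t:domain}
Let $\sigma$ be any color sequence. There are probability vectors $q_I$ on $\LP_\ell$, indexed by the seeds, and laws $\mu^\alpha_{\sigma,D,z}$, indexed by $\alpha\in\LP_\ell$, Jordan domains $D$ and points $z\in D$, with the following properties.
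\begin{itemize}
\item[(a)] Let $z_\eta$ be a site nearest to $z$. For every seed $I$, as $\eta\to0$,
\[
\mu_D^\eta[\,\cdot\mid\A_\sigma(z_\eta+\eta I,D^\eta)]\longrightarrow\sum_{\alpha\in\LP_\ell}q_I(\alpha)\,\mu^\alpha_{\sigma,D,z}.
\]
\item[(b)] Let $D_n\ni z$ be Jordan domains with diameters tending to $0$. There are probability vectors $q_n$ such that the Prokhorov distance between $\mu_D[\,\cdot\mid\A_\sigma(D\setminus\overline{D_n})]$ and $\sum_\alpha q_n(\alpha)\mu^\alpha_{\sigma,D,z}$ tends to $0$.
\item[(c)] A conformal map $f$ between Jordan domains carries $\mu^\alpha_{\sigma,D,z}$ to $\mu^\alpha_{\sigma,f(D),f(z)}$.
\item[(d)] The laws $\mu^\alpha_{\sigma,D,z}$, $\alpha\in\LP_\ell$, can be coupled so that almost surely they all agree on $\C\setminus\{z\}$.
\end{itemize}
\end{theorem}

Thus all these conditionings give the same limit away from $z$. The pattern $\alpha$ only tells how the $2\ell$ interfaces that arrive at $z$ are joined there.

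\begin{theorem}\label{t:plane}
For every $\sigma$ and every seed $I$, the measures $P_{I,O}$ converge, as $O$ increases to $\mathbb T$, to an IIC measure $\nu_{\sigma,I}$. There are laws $\mu_\sigma^\alpha$, not depending on $I$, such that the interfaces of $\nu_{\sigma,I}$, rescaled by $\eta$, converge in law as $\eta\to0$ to
\[
\mu_{\sigma,I}:=\sum_{\alpha\in\LP_\ell}q_I(\alpha)\,\mu_\sigma^\alpha .
\]
If $r<R$ and $\D_R\subset D$, then $\mu^\alpha_{\sigma,D,0}$ and $\mu^\alpha_\sigma$ can be coupled to agree on $\D_r$ with probability at least $1-C(r/R)^c$.
\end{theorem}

The weights cannot be removed from these statements.

\begin{theorem}\label{t:weights}
(a) If $\ell\le1$, or if $\sigma=B^aY^aB^aY^a$ for some $a\geq1$, then the vectors $q_I$ and $q_n$ can all be taken uniform. Hence the measures in Theorem \ref{t:domain}(a) and (b) converge to one and the same law.

(b) If $\sigma$ is alternating and $k\ge6$, then the limits in Theorem \ref{t:domain}(a) and Theorem \ref{t:plane} depend on the seed. For $k=6$, the limit in $(\D_1,0)$ with the seed $H_0$ is not a limit point of $\mu_{\D_1}[\,\cdot\mid\A_\sigma(A(\epsilon,1))]$ as $\epsilon\to0$.
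\end{theorem}

\begin{remark}
Part (a) extends the statement of \cite[Theorem 1.2]{Yao} to all monochromatic sequences and all sequences with at most four arms, among others. Part (b) shows that this statement is false for six alternating arms. For the non-alternating sequences not covered by (a), we do not determine whether the weights vary with the seed.
\end{remark}

\subsubsection{Inversion invariance}

Let $I^*$ be the mirror image of $I$ in the real axis.

\begin{theorem}\label{t:inv}
For every $\sigma$ and every seed $I$, the law $\mu_{\sigma,I}$ is invariant under $z\mapsto az$ and $z\mapsto a/\bar z$ for all $a\ne0$. Its image under $z\mapsto1/z$ is $\mu_{\sigma^*,I^*}$. Laws with different color sequences are mutually singular. Consequently, if $I^*=I$, then $\mu_{\sigma,I}$ is invariant under $z\mapsto1/z$ if and only if $\sigma^*=\sigma$.
\end{theorem}

The laws $\mu_1,\mu_2,\mu_4$ of \cite{Yao} are $\mu_{\sigma,H_0}$ for $\sigma=B,\ BY,\ BYBY$. We therefore obtain the part of \cite[Conjecture 1.4]{Yao} not covered by \cite{GMQ}.

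\begin{corollary}
The laws $\mu_1,\mu_2,\mu_4$ are invariant under $z\mapsto1/z$.
\end{corollary}

In contrast, the limit for $\sigma=BBYBYY$ is singular with respect to its image under $1/z$.

\subsubsection{Ideas of the proofs}

\emph{Separation.} We show that arms can be rerouted, with high probability, so that they are macroscopically apart along their whole length. The only obstruction is a six-arm event. Six-arm estimates are used for related purposes in \cite[Lemma 2.9]{GPS} and, at bounded lattice distances, in \cite{RS}. As a result, $\A_\sigma$ is approximated by crossings of finitely many fixed quads. This serves both to glue arms and to read the arm event from the loops.

\emph{Coupling.} If an annulus has no spare arm, Menger's theorem allows us to splice any inner family of arms to any outer family there. This plays the role of the circuits with defects in \cite{DS} and of the unique crossing cluster in \cite{BS}. Nummelin's splitting technique \cite{Num} then produces scales at which the inside and the outside are exactly independent.

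\emph{Scaling limits and inversion.} We rejoin the interfaces near the marked point according to a fixed pattern $\alpha$. The coupling compares this rewired ensemble with the one obtained by conditioning in a fixed annulus, an event of positive probability. There the convergence and the symmetries come from Theorem \ref{t:known}. Finally, the true pattern is asymptotically independent of the macroscopic picture, which gives the mixtures.

\section{Preliminary definitions and results}\label{s2}

\subsection{The space of curves}\label{s21}

Give $\hat\C=\C\cup\{\infty\}$ the spherical metric, which is equivalent to the Euclidean one on bounded sets. The distance between two directed loops is the infimum of their uniform distance over all parametrizations. Compact sets of loops, with the induced Hausdorff distance $\dist$, form a complete separable metric space. Every collection in $D$ includes the one-point loops of $\overline D$. We write $d_P$ for the Prokhorov distance between laws on this space, which is also complete.

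\begin{lemma}\label{l:closed}
For an open set $V$, the set of pairs of collections that agree on $V$ is closed.
\end{lemma}

\begin{proof}
Let $(\Gamma_n,\Gamma_n')\to(\Gamma,\Gamma')$, where $\Gamma_n$ and $\Gamma_n'$ agree on $V$. An arc of $\Gamma$ in $V$ is a limit of arcs of $\Gamma_n$. These eventually lie in $V$, so they are arcs of loops $\gamma_n'\in\Gamma_n'$. Since $\Gamma'$ is compact, a subsequence of $(\gamma_n')$ converges to a loop of $\Gamma'$, and this loop contains the given arc.
\end{proof}

We need the last assertion of Theorem \ref{t:known} for directed loops.

\begin{lemma}\label{l:orient}
The law $\mu_\C$ is invariant under $z\mapsto1/z$ and $z\mapsto1/\bar z$.
\end{lemma}

\begin{proof}
We recall the nesting structure of $\mu_\C$ from \cite{CN06,She}. Each nontrivial loop has a parent, the smallest loop surrounding it, and it turns in the sense opposite to its parent. Any two loops have a common ancestor. Hence exactly two choices of directions obey this alternation rule. By color symmetry, they are equally likely given the undirected loops.

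By Theorem \ref{t:known}, it is enough to check that $1/z$ preserves the rule. The loops surrounding $0$ form a chain $(\gamma_j)_{j\in\mathbb Z}$, with $\gamma_{j+1}$ the parent of $\gamma_j$. Inversion changes the sense of rotation of these loops and of no others. It makes $\gamma_j$ the parent of $\gamma_{j+1}$ and of the former siblings of $\gamma_j$, and leaves all other parents unchanged. Those siblings turned in the same sense as $\gamma_j$, so now they turn in the opposite sense. Thus the rule is preserved. Finally, $z\mapsto\bar z$ is a symmetry of $\mathbb T$.
\end{proof}

\subsection{Basic properties of arm events}\label{s22}

Here the mesh is $1$, and all radii are at least a large constant $r_0=r_0(k)$. Put $\pi(r,R)=P[\A_\sigma(A(r,R))]$ if $R\ge2r$, and $\pi(r,R)=1$ otherwise. Besides RSW, FKG and Reimer's inequality \cite{Rei}, we use the following known facts.

\begin{enumerate}
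\item \emph{A priori bounds.} We have $\pi(r,R)\ge c(r/R)^C$. The probability that $A(r,R)$ has an arm is at most $C(r/R)^c$.
\item \emph{Extension and quasi-multiplicativity} \cite[Theorem 11 and Section 4]{Nol}. At the cost of a constant factor, the arms may be required to continue at either end through prescribed disjoint corridors, whose lengths and widths are comparable to the radius at that end. Consequently $\pi$ changes by a bounded factor when the radii do, and $\pi(r_1,r_2)\pi(r_2,r_3)\le C\pi(r_1,r_3)$.
\item \emph{Six arms.} The probability that $A(r,R)$ has six disjoint arms, of any colors, is at most $C(r/R)^{2+c}$. If both colors occur, this follows from the five-arm exponent $2$ \cite[Theorem 24]{Nol} and Reimer's inequality. Monochromatic arms are no more likely than polychromatic ones \cite[Section 3]{BN}.
\item \emph{Three arms in a half-plane.} Their probability between radii $r$ and $R$ is at most $C(r/R)^2$ \cite[Theorem 24]{Nol}.
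\end{enumerate}

For a seed $I$ and a lattice disc $O$, let $r_I=\max\{r_0,\max_{v\in I}|v|\}$, and let $R_O$ be the distance from $0$ to $O^c$.

\begin{lemma}\label{l:product}
Suppose $R_O\ge100r_I$. Then $P[\A_\sigma(I,O)]\ge c\,\pi(r_I,R_O)$. Moreover, there is $C_0=C_0(\sigma)$ with the following property. If $F_1,\dots,F_b\subset A(2r_I,R_O/2)$ are disjoint round annuli centered at $0$, and $\mathcal B_i$ is an event determined by $F_i$, then
\begin{equation}\label{e:product}
P_{I,O}[\mathcal B_1\cap\dots\cap\mathcal B_b]\le C_0^{\,b}\prod_{i=1}^bP[\mathcal B_i\mid\A_\sigma(F_i)].
\end{equation}
\end{lemma}

\begin{proof}
Start with arms across $A(4r_I,R_O/4)$, and let $v$ be a point of $I$ farthest from $0$. Continue the arms along $k$ parallel strips that traverse $\D_{r_I}$ and separate $0$ from $v$. Each of them reaches $I$, because $I$ is connected. For the finitely many seeds with $|v|<r_0$, prescribe instead the colors of a bounded number of sites.

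Let $w$ be a point of $O^c$ nearest to $0$. Continue the arms along $k$ nested corridors that leave $\D_{R_O}$, pass around $w$, and re-enter $\D_{R_O}$. Each of them reaches $O^c$, because $O^c$ connects $w$ to infinity. Stopping the arms when they first become adjacent to $I$ and to $O^c$ gives the lower bound.

On $\A_\sigma(I,O)$, the arm event holds in every $F_i$ and in the at most $b+1$ remaining annuli of $A(2r_I,R_O/2)$. Independence, quasi-multiplicativity and the lower bound give \eqref{e:product}.
\end{proof}

\subsection{Exact annuli and link patterns}\label{s23}

A \emph{strand} of a lattice annulus $F$ is an interface arc that joins its two boundary components and otherwise lies in its interior. The strands cut $F$ into \emph{sectors}; if there is no strand, $F$ is a single sector. All arms in one sector have the same color. If there are strands, every sector contains an arm, and the colors of consecutive sectors alternate. The \emph{capacity} of a sector is the maximal number of disjoint arms in it.

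We call $F$ \emph{exact} if $\A_\sigma(F)$ holds and $F$ does not have $k+1$ disjoint arms.

\begin{lemma}\label{l:exact}
\begin{itemize}
\item[(a)] An exact annulus has $2\ell$ strands, and every family of $k$ disjoint arms in it has color sequence $\sigma$.
\item[(b)] $P[A(r,R)\text{ is not exact}\mid\A_\sigma(A(r,R))]\le C(r/R)^c$.
\item[(c)] If a sub-annulus $E$ of $O\setminus I$ is exact, then $\A_\sigma(I,O)$ holds if and only if both $\A_\sigma(I,\hull E)$ and $\A_\sigma(\hole E,O)$ hold.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The capacities sum to $k$, so any $k$ disjoint arms fill every sector to capacity.

(b) Suppose that $\A_\sigma$ holds and that the capacities sum to more than $k$. Take a maximal disjoint family in each sector, and select from it as many arms as a family realizing $\sigma$ has in that sector. The selected arms realize $\sigma$, and a further disjoint arm is left over. Now apply Reimer's inequality.

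(c) One implication is clear. For the other, apply Menger's theorem to the graph on $E$ whose edges join neighbors of equal color. It gives a set $S=\{s_1,\dots,s_k\}$ that meets every arm of $E$. Let $(a_i)$ and $(b_i)$ realize $\A_\sigma(I,\hull E)$ and $\A_\sigma(\hole E,O)$. Each of these paths contains an arm of $E$, so it contains exactly one site of $S$. Index the paths so that $s_i\in a_i\cap b_i$.

The part of $a_i$ before $s_i$ cannot meet the part of $b_j$ after $s_j$. Otherwise there would be an arm of $O\setminus I$, and hence of $E$, that avoids $S$. Following $a_i$ up to $s_i$ and then $b_i$ therefore gives $k$ disjoint arms of $O\setminus I$. They start at the same sites as the $a_i$, so their color sequence is $\sigma$.
\end{proof}

By (b) and \eqref{e:product}, for $2r_I\le r<R\le R_O/2$,
\begin{equation}\label{e:exact}
P_{I,O}[A(r,R)\text{ is not exact}]\le C(r/R)^c.
\end{equation}

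\emph{Markings.} If $\ell\ge1$, write $\sigma$ so that $\sigma_1\ne\sigma_k$. It then consists of $2\ell$ monochromatic runs. A \emph{marking} of an exact annulus is a counterclockwise numbering of its strands such that the sector between strands $m-1$ and $m$ has the color of the $m$th run, and has its length as capacity. The markings are cyclic shifts of one another, and their number $p$ depends only on $\sigma$. If $\ell=0$, there is one empty marking.

Suppose that $\A_\sigma(F)$ holds and that a sub-annulus $E$ is exact. Then $F$ is exact, and by Lemma \ref{l:exact}(a) each strand of $F$ contains exactly one strand of $E$. Truncating disjoint arms and strands, first at one end and then at the other, preserves their cyclic order. Hence inclusion of strands identifies the markings of $F$ with those of $E$. From now on, a sample of $P_{I,O}$ comes with a uniformly chosen marking whenever $O\setminus I$ is exact.

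\emph{Rewiring.} Let $F=O\setminus I$ be an exact marked annulus in $D^\eta$. Along a loop, inward and outward strands of $F$ alternate. The arc between an inward strand and the next strand is an \emph{inner link}, and the arc between an outward strand and the next strand is an \emph{outer link}. Together with the strands, the inner links form disjoint crosscuts of $O$. They therefore define a pattern $\alpha(\omega)\in\LP_\ell$.

For $\alpha\in\LP_\ell$, define $\Gamma^\alpha(\omega)$ by deleting the inner links from $\Gamma(\omega)$ and joining the inner ends of the strands by segments according to $\alpha$. If $D=\C$, we also delete the outer links, and join the outer ends by spherical geodesics according to the same $\alpha$. The directions are consistent, since $\alpha$ pairs odd numbers with even ones. If $F$ is not exact, put $\Gamma^\alpha=\Gamma$ and choose $\alpha(\omega)$ uniformly at random.

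If $E$ is an exact sub-annulus of $F$, no link contains a strand of $E$. So inner links stay in $\hull E$ and outer links avoid $\hole E$. In particular, $\alpha(\omega)$ is determined by the colors in $\hull E$ and the marking of $E$.

\begin{lemma}\label{l:rewire}
Let $\omega\in\A_\sigma(I,O)$ and $\omega'\in\A_\sigma(I',O')$ be marked, and let $E$ be a common sub-annulus that is exact and identically marked in both.
\begin{itemize}
\item[(a)] Suppose that $O=O'$, that $\hull E\subset\D_\epsilon(z)$, and that $\omega=\omega'$ outside $\hole E$. Then $\dist(\Gamma^\alpha(\omega),\Gamma^\alpha(\omega'))\le C\epsilon$. If $D\ne\C$, also $\dist(\Gamma(\omega),\Gamma^{\alpha(\omega)}(\omega))\le C\epsilon$.
\item[(b)] Suppose that $D=\C$, $I=I'$, $\hole E\supset\D_{1/\epsilon}$, and $\omega=\omega'$ on $\hull E$. Then $\dist(\Gamma^\alpha(\omega),\Gamma^\alpha(\omega'))\le C\epsilon$.
\end{itemize}
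\end{lemma}

\begin{proof}
(a) A loop that carries no strand either avoids $\hole E$, and then belongs to both collections, or lies in $\D_\epsilon(z)$, and then is close to a one-point loop. Cut the other loops at the strands of $E$. In the two collections being compared, the outer pieces are identical and follow each other in the same order. The inner pieces lie in $\D_\epsilon(z)$. Part (b) is the same argument at $\infty$.
\end{proof}

\subsection{Separation of the arms along their length}\label{s24}

Let $G$ be an annulus. Choose a conformal map $\phi$ from the cylinder $\{0<\Re w<M\}/2\pi\mathrm i\mathbb Z$ onto $G$, with $\Re w=0$ corresponding to the inner boundary. For $0<t<M/2$, put
\[
G_t:=\phi(\{t<\Re w<M-t\}).
\]
Divide the closed cylinder corresponding to $G_t$ into $n\times n$ equal rectangular cells, for some $n\geq 3$. Take $2k$ disjoint simple paths along this grid that join the two boundary circles and meet them only at their endpoints. They cut the cylinder into $2k$ closed quads. The images $Q_1,\dots,Q_k$ of every second quad, in counterclockwise order, form a \emph{system} in $G_t$. The system is \emph{crossed} if each $Q_i$ contains a curve of color $\sigma_i$ that joins the two boundary components of $G_t$.

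\begin{lemma}\label{l:sep}
Let $0<s<t<M/2$ and $\epsilon>0$. For every sufficiently fine grid, and then all sufficiently small $\eta$,
\[
P[\A_\sigma(G_s^\eta)\text{ holds, but no system in $G_t$ on this grid is crossed}]\le\epsilon .
\]
\end{lemma}

\begin{proof}
Lift the configuration to the strip $\{0<\Re w<M\}$, and measure distances there. Put $d=\min\{1,(t-s)/4\}$ and $\Sigma=\{s+2d\le\Re w\le M-s-2d\}$. Fix $b\le d$. By the six-arm bound and a covering of one period by $O(a^{-2})$ balls, the probability that $A(w;a,b)$ has six disjoint arms for some $w\in\Sigma$ is $O(a^c)$ for small $\eta$. We can therefore choose $\rho<d/100$, and then $\rho'<\rho/100$, so that with probability at least $1-\epsilon$,
\begin{equation}\label{e:nosix}
\text{no annulus $A(w;11\rho,d)$ or $A(w;3\rho',\rho/2)$, $w\in\Sigma$, has six disjoint arms.}
\end{equation}
Assume \eqref{e:nosix} and $\A_\sigma(G_s^\eta)$, with $\eta$ so small that the lifted hexagons are much smaller than $\rho'$. Take arms that are adjacent to the boundary only at their ends. Their lifts are disjoint left-right crossings $(a_i)_{i\in\mathbb Z}$, ordered upwards. The color of $a_i$ is $\sigma_i$, with the index taken modulo $k$, and $a_{i+k}=a_i+2\pi\mathrm i$.

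\emph{Contact zones.} Let $X_i$ be the set of sites of $a_i\cap\Sigma$ within distance $\rho'$ of $a_{i+1}$. Let $Z_i$ be the set of all sites within distance $\rho$ of $X_i$. Three lifts passing within $10\rho$ of a point of $\Sigma$ would violate \eqref{e:nosix}. So $X_i$ is at distance more than $10\rho$ from $a_j$ if $j\notin\{i,i+1\}$. Every point of $X_j$ is within $\rho'$ of both $a_j$ and $a_{j+1}$. It follows that
\begin{equation}\label{e:zones}
\text{$Z_i$ is at distance more than $5\rho$ from $a_j$ $(j\ne i,i+1)$ and from $Z_j$ $(j\ne i)$.}
\end{equation}

\emph{Rerouting.} Let $b_i$ be the lowest crossing of color $\sigma_i$ that uses only sites of $a_i\cup Z_i$. Let $c_i$ be the highest crossing of color $\sigma_i$ that uses only sites of $b_i\cup Z_{i-1}$. Both families are periodic, and $b_i,c_i$ have the same ends as $a_i$. By \eqref{e:zones}, $b_{i+1}$ is disjoint from $a_i$. Hence, in the vertical order,
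\begin{equation}\label{e:order}
b_i\le a_i<b_{i+1}\le c_{i+1}.
\end{equation}
Moreover $c_{i+1}\subset a_{i+1}\cup Z_i\cup Z_{i+1}$ is at distance more than $5\rho$ from $Z_{i-1}$. Together with \eqref{e:order}, this shows that $c_i<c_{i+1}$.

We claim that there are no sites $x\in c_i$ and $y\in c_{i+1}$ with $|x-y|\le\rho'/2$ and $t-d\le\Re x\le M-t+d$. Suppose there are. Then $x\notin Z_{i-1}$, so $x\in b_i$. By \eqref{e:order}, the segment $[x,y]$ meets both $a_i$ and $b_{i+1}$. Since $Z_{i+1}$ is far from $a_i$, the sites of $b_{i+1}$ near this segment belong to $a_{i+1}$. Thus $x$ is within $\rho'$ of $X_i$, and $Z_i$ contains every site of $\D_{3\rho/4}(x)$.

In this disc, then, neither $b_i$ nor $c_{i+1}$ is subject to any constraint other than its color. As $b_i$ is lowest, a path of the opposite color runs strictly below $b_i$ from a neighbor of $x$ to the boundary of the disc. Likewise, a path of the color opposite to $\sigma_{i+1}$ runs strictly above $c_{i+1}$ from a neighbor of $y$. Together with the two halves of $b_i$ and the two halves of $c_{i+1}$, these give six disjoint arms of $A(x;3\rho',\rho/2)$. This contradicts \eqref{e:nosix} and proves the claim.

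\emph{The system.} Truncate each $c_i$ at its first visit to $\Re w=M-t$ and at its last previous visit to $\Re w=t$. The resulting crossings are periodic and ordered, and consecutive ones are at distance at least $\rho'/3$. If the cells are much smaller than $\rho'$, we can draw two disjoint grid paths strictly between each consecutive pair, periodically. Their projections bound a crossed system.
\end{proof}

\subsection{Coupling argument}\label{s25}

We return to mesh $1$. The next proposition takes the place of the couplings from \cite{GPS} that are used in \cite{Yao}.

\begin{proposition}\label{p:couple}
Let $r_0\le r<R$. Let $I,I'\subset\D_r$ be seeds, and let $O,O'\supset\D_R$ be lattice discs.
\begin{itemize}
\item[(a)] One can couple $\omega\sim P_{I,O}$, $\omega'\sim P_{I',O}$, and a random pattern $\hat\alpha$ that has the law of $\alpha(\omega)$ and is independent of the marked configuration $\omega'$, so that the following holds with probability at least $1-C(r/R)^c$. We have $\hat\alpha=\alpha(\omega)$; some sub-annulus $E$ of $A(r,R)$ is exact and identically marked in both configurations; and $\omega=\omega'$ outside $\hole E$.
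\item[(b)] One can couple $\omega\sim P_{I,O}$ and $\omega'\sim P_{I,O'}$ so that the following holds with probability at least $1-C(r/R)^c$. Some sub-annulus $E$ of $A(r,R)$ is exact and identically marked in both configurations, and $\omega=\omega'$ on $\hull E$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $R/r$ is large.

\emph{Step 1: good blocks.} Put $\epsilon=2^{-9}/C_0$. By Lemma \ref{l:exact}(b), we can fix $K>e^{10}$ so that a round annulus with ratio of radii at least $Ke^{-4}$ is exact with conditional probability at least $1-\epsilon/2$, given its arm event.

Let $1/h$ be a large integer, and let $G=A(n,Kn)$ with $n$ large. The events $\A_\sigma(G_t)$ increase with $t$. So there is $s\in\{h,2h,\dots,1\}$, depending on $n$, with
\[
P[\A_\sigma(G_{s+h})\setminus\A_\sigma(G_s)]\le h.
\]
Put $E(n)=G_{s+h}$. Apply Lemma \ref{l:sep} to $A(1,K)$ with mesh $1/n$. It gives a family of systems in $G_{s+h/2}$, one of which is crossed on $\A_\sigma(E(n))$, except with probability $2h$. We take the grid so fine that its first and last columns of cells are at positive distance from $E(n)$. Up to scaling, the systems that occur for all large $n$ form a finite set, of size $N_0=N_0(K,h)$.

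Call a coloring of $E(n)$ \emph{good} if it is exact and if, given this coloring, some fixed system of the family is crossed with conditional probability at least $\delta_0$. The probability that $\A_\sigma(E(n))$ holds while the second requirement fails is at most $2h+N_0\delta_0$. Since $P[\A_\sigma(E(n))]\ge cK^{-C}$, we can choose $h$, and then $\delta_0$, so that for all large $n$,
\begin{equation}\label{e:bad}
P[E(n)\text{ is not good}\mid\A_\sigma(E(n))]\le\epsilon .
\end{equation}
Let $L=4K^2$. For large $j$, put $U_j=E(L^j)$ and $W_j=E(2KL^j)$. Let $V_j$ be the annulus between them, and let $T_j=U_j\cup V_j\cup W_j\subset A(L^j,L^{j+1}/2)$.

\emph{Step 2: gluing.} Let $x$ and $y$ be marked good colorings of $U_j$ and $W_j$. Let $\Lambda_j(x,y)$ be the probability, over the colors in $V_j$, that $\A_\sigma(T_j)$ holds and that the two markings come from the same marking of $T_j$. We claim that
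\begin{equation}\label{e:minor}
\Lambda_j(x,y)\ge\delta
\end{equation}
for some $\delta>0$ independent of $j,x,y$.

Choose systems $(Q_i)$ and $(Q_i')$ as in the definition of goodness. Each $Q_i$ contains an arm of $U_j$. All arms of $U_j$ in $Q_i$ lie in one sector, since otherwise there would be $k+1$ disjoint arms. So the system determines a marking of $U_j$. After a cyclic renumbering of the quads that preserves $\sigma$, this is the marking of $x$. Do the same for $y$.

Join the outer end of $Q_i$ to the inner end of $Q_i'$ by disjoint corridors in $V_j$. The last column of $Q_i$ and the first column of $Q_i'$ are rectangles in the logarithmic coordinate, and they lie in $V_j$. Require, in color $\sigma_i$, a transversal crossing of each of these two rectangles, and a path that runs through the first rectangle, the corridor and the second rectangle. These paths connect any crossing of $Q_i$ to any crossing of $Q_i'$.

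By RSW, the probability of these requirements is bounded below, because only finitely many geometries occur up to scaling. Given $x$ and $y$, the events with different $i$ are independent, and those with the same $i$ are monotone in the same direction. Both systems are crossed with probability at least $\delta_0^2$. So FKG gives \eqref{e:minor}.

\emph{Step 3: regeneration.} Let $\mathcal J$ be the set of large $j$ with $2r\le L^j$ and $L^{j+1}\le R$. Its size $N$ is at least $c\log(R/r)-C$. Add to a sample of $P_{I,O}$ independent uniform variables $\xi_j\in[0,1]$, $j\in\mathcal J$. Let $\mathcal R_j$ be the event that the marked colorings $x_j,y_j$ of $U_j,W_j$ are good and that $\xi_j\le\delta/\Lambda_j(x_j,y_j)$.

Let $u$ be a coloring of $\hull U_j$ and $w$ a coloring of $O\setminus\hole W_j$, good on $U_j$ and $W_j$, and fix markings of these two blocks. By two applications of Lemma \ref{l:exact}(c), given $u$ and $w$,
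\[
\A_\sigma(I,O)=\A_\sigma(I,\hull U_j)\cap\A_\sigma(T_j)\cap\A_\sigma(\hole W_j,O).
\]
Summing over the colors in $V_j$ produces the factor $\Lambda_j$, and the condition on $\xi_j$ cancels it. So the $P_{I,O}$-probability of seeing $u$, $w$, the two markings and $\mathcal R_j$ is
\begin{equation}\label{e:factor}
\frac{\delta}{p\,P[\A_\sigma(I,O)]}\cdot P[u]\,1_{\A_\sigma(I,\hull U_j)}(u)\cdot P[w]\,1_{\A_\sigma(\hole W_j,O)}(w).
\end{equation}
The \emph{inner data} at $j$ are $u$, the marking of $U_j$, and $(\xi_i)_{i<j}$. The \emph{outer data} are all colors outside $\hole W_j$, the marking of $W_j$, and $(\xi_i)_{i>j}$. By \eqref{e:factor}, the two are independent given $\mathcal R_j$. The conditional law of the inner data does not depend on $O$, and that of the outer data does not depend on $I$. On $\mathcal R_j$, the inner data determine $\alpha(\omega)$ and the events $\mathcal R_i$ with $i<j$, while the outer data determine those with $i>j$.

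\emph{Step 4: the couplings.} By \eqref{e:product} and \eqref{e:bad}, the probability that at least $N/3$ of the $2N$ blocks are not good is at most $4^N(C_0\epsilon)^{N/3}=2^{-N}$. Given the marked configuration, the events $\mathcal R_j$ at indices with two good blocks are independent, and each has probability at least $\delta$. Hence two independent samples have a common regeneration index, except with probability at most
\[
2\cdot2^{-N}+(1-\delta^2)^{N/3}\le C(r/R)^c .
\]

For (a), take independent samples $\omega_1\sim P_{I,O}$ and $\omega'\sim P_{I',O}$, and let $J$ be their smallest common regeneration index. Given $J=j$, the two sets of outer data at $j$ have the same law and are independent of both sets of inner data. Form $\omega$ from the inner data of $\omega_1$ and the outer data of $\omega'$, and fill in $V_j$ according to its conditional law given these data and $\mathcal R_j$. If there is no common index, put $\omega=\omega_1$. Then $\omega\sim P_{I,O}$, and (a) holds with $E=W_J$ and $\hat\alpha=\alpha(\omega_1)$.

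For (b), use the largest common index, copy the inner data instead, and take $E=U_J$.
\end{proof}

\section{Scaling limit of multi-arm IIC}\label{s3}

In this section, either $D$ is a Jordan domain, $z\in D$, and $f$ is a conformal map onto a Jordan domain; or $(D,z)=(\C,0)$ and $f$ is one of the maps $\zeta\mapsto a\zeta$, $\zeta\mapsto a/\bar\zeta$. We put $(D',z')=(f(D),f(z))$ in the first case and $(D',z')=(\C,0)$ in the second. In both cases $f$ is a homeomorphism of the closures, and it carries $\mu_D$ to $\mu_{D'}$ by Theorem \ref{t:known} and Lemma \ref{l:orient}. It also preserves the counterclockwise order of crossings of an annulus around $z$, so it maps systems to systems. Constants may now depend on $D$, $z$ and $f$.

\subsection{Arm events for CLE$_6$}\label{s31}

Call a sequence of random configurations, with meshes tending to $0$, \emph{tame} on a compact set if its laws on a neighborhood of that set have uniformly bounded densities with respect to $P$. The following lemma is essentially contained in \cite[Section 2.3]{GPS}. We give a proof because we need its equivariance.

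\begin{lemma}\label{l:quad}
Let $Q\subset D$ be a quad of a system. For each color there is an event $\mathrm{Cr}(Q)$ of the loop collection such that $\Gamma\in\mathrm{Cr}(Q)$ if and only if $f\Gamma\in\mathrm{Cr}(f(Q))$, and such that the following holds. If $(\omega_n)$ is tame on $Q$ and $\Gamma(\omega_n)\to\Gamma$ almost surely, then the indicator that $\omega_n$ crosses $Q$ in this color converges in probability to $1_{\mathrm{Cr}(Q)}(\Gamma)$.
\end{lemma}

\begin{proof}
Name the sides so that we ask for a blue left-right crossing. A \emph{chord} is an arc of a loop with endpoints on $\partial Q$ that otherwise lies in the interior of $Q$. Let $\mathrm{Cr}(Q)$ be the event that one of the following holds.
\begin{itemize}
\item Some chord joins the left and right sides.
\item No chord joins opposite sides, and among the chords joining the left and bottom sides, the one farthest from their common corner has its blue side facing away from that corner.
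\end{itemize}
The last condition only specifies the side on which the directed chord starts. So this event is equivariant.

On the lattice, this rule decides the crossing as soon as there is a left-bottom chord. Indeed, suppose that no chord joins opposite sides, and consider the cluster of $Q$ just beyond the farthest left-bottom chord. It touches all four sides, since otherwise its boundary would contain a chord joining opposite sides or a farther left-bottom chord. Its color therefore decides the crossing. By RSW, there is a left-bottom chord at distance at least $a$ from the corner, with probability tending to $1$ as $a\to0$.

It remains to pass to the limit. Fix $b>0$. We claim that the probability that some point of $\partial Q$ has three arms in $Q$ from radius $a$ to radius $b$ tends to $0$ with $a$, uniformly in small meshes. Near the finitely many corners, use the one-arm bound. Near any other boundary point, the part of $Q$ within distance $\sqrt a$ lies in a half-plane whose boundary passes within $O(a)$ of that point. The probability for one point is thus $O\big(a(\sqrt a/b)^c\big)=o(a)$, and $O(1/a)$ points suffice. This proves the claim, and tameness transfers it to $\omega_n$.

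Hence, with high probability, a macroscopic lattice chord that comes close to $\partial Q$ ends nearby, and two macroscopic chords do not have nearby endpoints. This also excludes degenerate contacts with $\partial Q$. It follows that the chords of $\Gamma$ are exactly the limits of macroscopic lattice chords, and that their endpoints are distinct and avoid the corners. The sides they join, their order and their directions are therefore preserved in the limit.
\end{proof}

For an annulus $G\subset D$, let $\mathcal S_t(G)$ be the event that one of the countably many systems in $G_t$ is crossed in the sense of Lemma \ref{l:quad}. Suppose that $(\omega_n)$ is tame on compact subsets of $G$ and that $\Gamma(\omega_n)\to\Gamma$ almost surely. Lemmas \ref{l:sep} and \ref{l:quad} give, for $0<s<t<u$,
\begin{equation}\label{e:sandwich}
\begin{aligned}
&\Pr[\omega_n\in\A_\sigma(G_s),\ \Gamma\notin\mathcal S_t(G)]\to0,\\
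&\Pr[\Gamma\in\mathcal S_t(G),\ \omega_n\notin\A_\sigma(G_u)]\to0 .
\end{aligned}
\end{equation}
In particular, $\mathcal S_t(G)$ increases with $t$ up to null sets. We define the continuum arm event by
\[
\A_\sigma(G):=\bigcap_{t\in\mathbb Q\cap(0,M/2)}\mathcal S_t(G).
\]
By \eqref{e:sandwich}, up to null sets it does not depend on the choice of $\phi$, and its probability under $\mu_D$ does not depend on $D\supset G$.

Call $G_t$ \emph{regular} if $t$ is a continuity point of $t\mapsto\mu_D[\mathcal S_t(G)]$. This excludes only countably many $t$. If $G_t$ is regular and $\omega_n\sim P$, then
\begin{equation}\label{e:regular}
\Pr\big[\{\omega_n\in\A_\sigma(G_t)\}\,\triangle\,\{\Gamma\in\mathcal S_t(G)\}\big]\to0 .
\end{equation}
When $G$ surrounds $z$, we have $\Gamma\in\mathcal S_t(G)$ if and only if $f\Gamma\in\mathcal S_t(f(G))$. So $f(G_t)$ is then regular too.

\subsection{Convergence of the rewired ensembles}\label{s32}

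We say that a sequence $(\eta_n,I_n,O_n)$ \emph{exhausts} $(D,z)$ if:
\begin{itemize}
\item $\eta_n\to0$;
\item $I_n$ is a seed, rescaled by $\eta_n$ and placed at $z_{\eta_n}$, and its diameter tends to $0$;
\item the lattice discs $O_n\subset D^{\eta_n}$ eventually cover every compact subset of $D$.
\end{itemize}
The next lemma shows that the exact position of the outer boundary does not matter. It requires no regularity of $\partial D$.

\begin{lemma}\label{l:boundary}
If $D$ is a Jordan domain, then $P_{I_n,O_n}[\A_\sigma(I_n,D^{\eta_n})]\to1$ along every exhausting sequence.
\end{lemma}

\begin{proof}
Let $g(M)$ be the probability of the continuum event $\A_\sigma(A(e^{-M},1))$. It is decreasing in $M$. By \eqref{e:sandwich} and Section \ref{s22}, $g(M+1)\ge cg(M)>0$ for $M\ge1$. Fix a small $h>0$. Dividing unit intervals into steps of length $3h$, we find arbitrarily large $M$ with
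\[
g(M+h)\ge(1-Ch)\,g(M-2h).
\]
Approximate $\overline D$ from outside by Jordan domains. Carath\'eodory's kernel theorem gives a conformal map $\psi$ from $\D_1$ onto a Jordan domain containing $\overline D$, with $\psi(0)=z$ and $\psi(\overline{\D}_{e^{-h}})\subset D$. Let $H=\psi(\D_{e^{-M}})$.

The closure of $D\setminus H$ lies in $\psi(A(e^{-M-h},1))$. For large $n$, the annulus $O_n\setminus H^{\eta_n}$ contains $\psi(A(e^{-M+h},e^{-h}))$. Hence \eqref{e:sandwich} and conformal invariance give
\[
\liminf_n\frac{P[\A_\sigma(H^{\eta_n},D^{\eta_n})]}{P[\A_\sigma(H^{\eta_n},O_n)]}\ge\frac{g(M+h)}{g(M-2h)}\ge1-Ch .
\]
Now couple $P_{I_n,O_n}$ and $P_{H^{\eta_n},O_n}$ by Proposition \ref{p:couple}(a). When the coupling succeeds, Lemma \ref{l:exact}(c) shows that each configuration has its arms up to $\partial D^{\eta_n}$ exactly when their common outer part satisfies $\A_\sigma(\hole E,D^{\eta_n})$. The probability of failure tends to $0$ as $n\to\infty$ and then $M\to\infty$. Finally let $h\to0$.
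\end{proof}

Next we show that configurations with close loops have matching strands. For an annulus $E$, the annuli $E_2\subset E_1\subset E$ are defined as $G_t$ was.

\begin{lemma}\label{l:match}
Let $E$ be a round annulus centered at $z$, with $\overline E\subset D$ and ratio of radii greater than $e^4$. Let $(\omega_n)$ be tame on $\overline E$ and $(\omega_n')$ tame on $f(\overline E)$. Suppose that $\Gamma(\omega_n)\to\Gamma$ and $\Gamma(\omega_n')\to f\Gamma$ almost surely. Let $\mathcal E_n$ be the event that $E,E_2$ are exact for $\omega_n$ and $f(E),f(E_2)$ are exact for $\omega'_n$.

On $\mathcal E_n$, outside an event of probability $o(1)$, the markings of the two configurations can be put in bijection so that the following holds. Every loop of either configuration belongs to a pair $(\gamma,\gamma')\in\Gamma(\omega_n)\times\Gamma(\omega_n')$, parametrized so that $\gamma$ and $f^{-1}\gamma'$ are at uniform distance $o(1)$. The loops of a pair carry strands with the same numbers, and $f^{-1}\gamma'$ crosses $E_2$ along its strand $m$ while $\gamma$ is on strand $m$ of $E$.
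\end{lemma}

\begin{proof}
We pull $\omega_n'$ back by $f$. The pairs exist by the convergence of the collections. In a pair, each crossing of $E$ by one loop forces a simultaneous crossing of $E_2$ by the other. On $\mathcal E_n$, the strands of $E$ and $E_2$ are in bijection. Hence the two loops carry equally many strands, and it remains to compare their numbers.

Apply Lemma \ref{l:sep} to $\omega_n$, and Lemma \ref{l:quad} to both sequences. On $\mathcal E_n$, outside an event of arbitrarily small probability, some system $(Q_i)$ in $E_1$, from a fixed finite family, is crossed in both configurations. It determines a marking of each. Match these two markings, and match their shifts accordingly.

Suppose that the $m$th color change of $\sigma$ occurs between $\sigma_i$ and $\sigma_{i+1}$. Let $S_m$ be the union of $Q_i$, $Q_{i+1}$ and the quad between them. An interface cannot cross a monochromatic curve, so in both configurations strand $m$ crosses $E_1$ inside $S_m$. The compact sets $S_m$ with $m$ of a given parity are pairwise disjoint.

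While $\gamma$ crosses $E_1$ along strand $m$, its partner crosses $E_2$ along some strand $m'$. The two crossings have the same direction, so $m$ and $m'$ have the same parity. The sets $S_m$ and $S_{m'}$ are at distance $o(1)$, and the family of systems is finite. Hence $m'=m$.
\end{proof}

\begin{proposition}\label{p:limit}
Let $\alpha\in\LP_\ell$. Along every sequence exhausting $(D,z)$, the law of $\Gamma^\alpha$ under $P_{I_n,O_n}$ converges to a law $\mu^\alpha_{\sigma,D,z}$ that does not depend on the sequence. The map $f$ carries $\mu^\alpha_{\sigma,D,z}$ to $\mu^\alpha_{\sigma,D',z'}$.
\end{proposition}

\begin{proof}
Let $\lambda_n$ and $\lambda_n'$ be the laws of $\Gamma^\alpha$ along sequences exhausting $(D,z)$ and $(D',z')$, with meshes $\eta_n$ and $\eta_n'$. We show that
\begin{equation}\label{e:cauchy}
d_P(f\lambda_n,\lambda_n')\to0 .
\end{equation}
With $f$ the identity, applied to two arbitrary subsequences, this shows that $(\lambda_n)$ is Cauchy. All the assertions then follow.

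\emph{Step 1: changing the conditioning at a given mesh.} Consider two sequences exhausting $(D,z)$ with the same meshes. Their laws of $\Gamma^\alpha$ are at distance $o(1)$, for the following reasons.
\begin{itemize}
\item To change $I_n$, use Proposition \ref{p:couple}(a) with $R=\epsilon$, and Lemma \ref{l:rewire}(a).
\item To change $O_n$ when $D=\C$, use Proposition \ref{p:couple}(b) with $r=2/\epsilon$, and Lemma \ref{l:rewire}(b).
\item When $D\ne\C$, Lemma \ref{l:boundary} shows that $P_{I_n,O_n}$ and $P_{I_n,D^{\eta_n}}$ are at total variation distance $o(1)$. The two annuli define the same $\Gamma^\alpha$ when both are exact, and this has probability $1-o(1)$ by \eqref{e:exact}.
\end{itemize}
It is therefore enough to prove \eqref{e:cauchy} for one convenient choice of the conditionings.

\emph{Step 2: a fixed annulus.} Choose regular annuli $G^{(j)}$ that increase to $D\setminus\{z\}$. Let $\lambda_{n,j}$ and $\lambda'_{n,j}$ be the laws of $\Gamma^\alpha$ at meshes $\eta_n$ and $\eta_n'$, conditioned on $\A_\sigma(G^{(j)})$ and $\A_\sigma(f(G^{(j)}))$ respectively. Fix a small $\epsilon>0$ and then a large $j$.

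By Skorokhod's theorem, we can couple unconditioned configurations $\omega_n,\omega_n'$ so that $\Gamma(\omega_n)\to\Gamma$ and $\Gamma(\omega_n')\to f\Gamma$ almost surely. By \eqref{e:regular}, both conditioning events coincide, up to probability $o(1)$, with one event $\mathcal S$ of $\Gamma$. It has positive probability by Lemma \ref{l:product}. Condition on $\mathcal S$. The two sequences remain tame, and their laws are now within total variation distance $o(1)$ of the two conditional measures.

Suppose that $D\ne\C$, and apply Lemma \ref{l:match} with $E=A(z;\epsilon^2,\epsilon)$. The annulus $f(E_2)$ contains a round annulus about $z'$ with ratio of radii at least $c/\epsilon$. So by \eqref{e:exact}, $\mathcal E_n$ has probability at least $1-C\epsilon^c-o(1)$, with constants independent of $j$. Choose a uniform marking of $\omega_n$ and the corresponding marking of $\omega_n'$. For each $m$, cut the paired loops at a time when both are on strand $m$. The outer pieces are $o(1)$-close and join strands with the same numbers. After rewiring, the inner pieces lie within $C\epsilon$ of $z$ and $z'$, and follow the same pattern $\alpha$. Loops without strands are paired with loops without strands. Therefore
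\begin{equation}\label{e:close}
\dist\big(f\Gamma^\alpha(\omega_n),\Gamma^\alpha(\omega_n')\big)\le C\epsilon+o(1).
\end{equation}

If $D=\C$, take $E=A(\epsilon^3,\epsilon^{-3})$. Require in addition that $A(\epsilon^2,\epsilon)$ and $A(\epsilon^{-1},\epsilon^{-2})$ are exact for $\omega_n$, and that their images are exact for $\omega_n'$. The probability is again at least $1-C\epsilon^c-o(1)$. Outside the time interval matched in Lemma \ref{l:match}, each strand of the conditioning annulus stays within $C\epsilon$ of $0$ or $\infty$. So strands with equal numbers are at distance at most $C\epsilon+o(1)$. Since both ends are rewired by the same pattern $\alpha$, \eqref{e:close} holds even when $f$ exchanges $0$ and $\infty$.

In both cases we obtain $\lim_j\limsup_n d_P(f\lambda_{n,j},\lambda'_{n,j})=0$. Letting $j=j(n)$ tend to infinity slowly gives exhausting sequences that satisfy \eqref{e:cauchy}.
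\end{proof}

We put $\mu_\sigma^\alpha:=\mu^\alpha_{\sigma,\C,0}$.

\subsection{Proofs of Theorem \ref{t:domain} and Theorem \ref{t:plane}}

\begin{proof}[Proof of Theorem \ref{t:domain}]
When the coupling of Proposition \ref{p:couple}(b) succeeds, $\alpha(\omega)=\alpha(\omega')$. So the limit
\[
q_I(\alpha):=\lim_{R_O\to\infty}P_{I,O}[\alpha(\omega)=\alpha]
\]
exists. Along any exhausting sequence, apply Proposition \ref{p:couple}(a) with both seeds equal to $I_n$. By Lemma \ref{l:rewire}(a), $\dist(\Gamma(\omega),\Gamma^{\hat\alpha}(\omega'))\to0$ in probability. As $\hat\alpha$ is independent of $\omega'$, Proposition \ref{p:limit} gives
\begin{equation}\label{e:mixture}
d_P\Big(\mu_D^{\eta_n}[\,\cdot\mid\A_\sigma(I_n,O_n)],\ \sum_\alpha P_{I_n,O_n}[\alpha(\omega)=\alpha]\,\mu^\alpha_{\sigma,D,z}\Big)\to0 .
\end{equation}
Taking $I_n=z_{\eta_n}+\eta_nI$ and $O_n=D^{\eta_n}$ proves (a).

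For (b), let $G=D\setminus\overline{D_n}$ with $n$ large. By Lemma \ref{l:product} and \eqref{e:sandwich}, $\mu_D[\A_\sigma(G)]>0$. Hence $\mu_D[\,\cdot\mid\mathcal S_t(G)]$ tends to $\mu_D[\,\cdot\mid\A_\sigma(G)]$ in total variation as $t\downarrow0$. If $G_t$ is regular, then $\mu_D[\,\cdot\mid\mathcal S_t(G)]$ is the limit of $\mu_D^\eta[\,\cdot\mid\A_\sigma(G_t^\eta)]$, by \eqref{e:regular}. Choose $t_n$, and then $\eta_n$, small enough. The annuli $G_{t_n}^{\eta_n}$ then form an exhausting sequence whose conditional laws are within $1/n$ of those in (b). Now apply \eqref{e:mixture}.

Part (c) is contained in Proposition \ref{p:limit}. For (d), fix $\epsilon>0$. By \eqref{e:exact}, the collections $\Gamma^\alpha(\omega)$, $\alpha\in\LP_\ell$, agree outside $\overline{\D}_\epsilon(z)$ with probability tending to $1$. Take a subsequential limit of their joint law, and apply Lemma \ref{l:closed} for each $\epsilon$.
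\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
By Proposition \ref{p:couple}(b), the restrictions of $P_{I,O}$ to any finite set are Cauchy as $R_O\to\infty$. This defines $\nu_{\sigma,I}$. The bounds \eqref{e:product} and \eqref{e:exact} pass to the limit, so $\nu_{\sigma,I}$-almost surely there are exact annuli arbitrarily far out. Thus there are exactly $2\ell$ strands from $I$ to infinity, and their inner links join them into $\ell$ bi-infinite interfaces. With a uniform marking of these strands, Proposition \ref{p:couple}(b) also holds with $\nu_{\sigma,I}$ in place of $P_{I,O'}$.

Take an exhausting sequence with $I_n=\eta_nI$. Use this coupling, with $r=2/\epsilon$, between the rescaled IIC and $\omega\sim P_{I_n,O_n}$. Each bi-infinite interface closes up at $\infty$ the same two strands that it links near $0$. As in Lemma \ref{l:rewire}, the loops of the IIC are therefore within $C\epsilon$ of $\Gamma^{\alpha(\omega)}(\omega)$, with probability tending to $1$. The argument for \eqref{e:mixture} shows that the law of $\Gamma^{\alpha(\omega)}(\omega)$ tends to $\sum_\alpha q_I(\alpha)\mu_\sigma^\alpha$.

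Finally, couple $P_{I_n,D^{\eta_n}}$ and $P_{I_n,O_n}$ by Proposition \ref{p:couple}(b), with radii $2r$ and $R/2$. When the coupling succeeds, the two rewired collections agree on $\D_r$. Pass to a subsequential limit of the couplings and use Lemma \ref{l:closed}.
\end{proof}

\section{Inversion and link patterns}\label{s4}

\subsection{Proof of Theorem \ref{t:inv}}

By Proposition \ref{p:limit}, every $\mu_\sigma^\alpha$ is invariant under $z\mapsto az$ and $z\mapsto a/\bar z$. Hence so is $\mu_{\sigma,I}$. Complex conjugation preserves $\mathbb T$ and reverses the cyclic order of the arms, so it carries $\mu_{\sigma,I}$ to $\mu_{\sigma^*,I^*}$. Composing it with $1/\bar z$ shows that $1/z$ does the same.

It remains to prove singularity. Let $\tau\ne\sigma$ be a color sequence. By symmetry we may assume that its length is at least $k$. Consider the event
\[
\mathcal T:=\bigcap_{n\ge3}\A_\tau(A(1/n,n)).
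\]
By \eqref{e:product}, rescaled IIC configurations are tame on compact subsets of $\C\setminus\{0\}$. So \eqref{e:sandwich} applies to them, for the sequence $\tau$. Its first line gives $\mu_{\tau,I'}[\mathcal T]=1$ for every seed $I'$.

By Lemma \ref{l:exact}(a), an annulus that is exact for $\sigma$ has no arms with color sequence $\tau$. The second line of \eqref{e:sandwich} and \eqref{e:exact} therefore give $\mu_{\sigma,I}[\A_\tau(A(1/n,n))]\le Cn^{-c}$. Thus $\mu_{\sigma,I}[\mathcal T]=0$.\qed

\subsection{Proof of Theorem \ref{t:weights}}

(a) There is nothing to prove if $\ell\le1$. If $\sigma=B^aY^aB^aY^a$, exchanging the colors preserves $P_{I,O}$ and shifts the numbers of the strands by an odd amount. This exchanges the two elements of $\LP_2$. So the weights in \eqref{e:mixture} are equal to $1/2$.

(b) Let $\sigma$ be alternating, with $k=2\ell\ge6$. Call a pattern a \emph{rainbow} if it is a rotation of the pairing $m\leftrightarrow2\ell+1-m$. Whether $\alpha(\omega)$ is a rainbow does not depend on the marking.

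The scaling limit determines the limiting probability of a rainbow. Indeed, suppose that two exhausting sequences, or two rescaled IICs, have the same limiting law of $\Gamma$. Couple them so that their loops converge to the same collection. By \eqref{e:product}, Lemma \ref{l:match} applies with $f$ the identity and $E=A(z;\epsilon^2,\epsilon)$. On $\mathcal E_n$, up to probability $o(1)$, the loops of the two configurations run through the strands in the same order, so the patterns coincide. By \eqref{e:exact}, the two probabilities of a rainbow differ by at most $C\epsilon^c+o(1)$, and $\epsilon$ is arbitrary.

Let $I$ be a straight row of $\ell-2$ hexagons. It has $2\ell$ neighbors, which can be joined to infinity by disjoint lattice rays, so it is a seed. The strands and their inner links cut $O$ into $\ell+1$ regions. For a rainbow, $\ell-1$ of these regions contain arms from two different sectors. Each such region contains a hexagon of $I$, because a path between different sectors that crosses no strand must enter $I$. Since $I$ has only $\ell-2$ hexagons, an exact configuration cannot form a rainbow. So for this seed the probability of a rainbow tends to $0$.

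Now let $I'$ be the lattice approximation of a round disc of any sufficiently large radius. By the extension property of Section \ref{s22}, with $P_{I',O}$-probability at least $c$, the arms numbered $i$ and $2\ell+2-i$ are joined inside $I'$ for all $2\le i\le\ell$, through parallel corridors of their common color. These $\ell-1$ monochromatic crosscuts divide $O$ into $\ell$ parts. If $O\setminus I'$ is exact, each part contains two strands, and these must be linked. The pattern is then a rainbow. So the probability of a rainbow is at least $c-o(1)$ as $R_O/r_{I'}\to\infty$, uniformly in the radius of $I'$.

Hence $I$ and $I'$ have different scaling limits. For $k=6$ we have $I=H_0$. In the proof of Theorem \ref{t:domain}(b), the laws $\mu_{\D_1}[\,\cdot\mid\A_\sigma(A(\epsilon,1))]$ are approximated along exhausting sequences with round holes. No limit point of these laws can therefore equal the limit for $H_0$.\qed

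\end{document}
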